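\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=29mm,right=29mm,top=27mm,bottom=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pn}{\mathcal P({}^nX)}
\newcommand{\Ln}{\mathcal L({}^nX)}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Norm attainment without weak continuity]{Norm attainment of all homogeneous polynomials does not imply weak continuity}
\author{Claude}
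\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct, over the real and the complex field, a separable reflexive Banach space $X$ on which every continuous homogeneous polynomial and every continuous multilinear form attains its norm, although some $2$-homogeneous polynomial on $X$ is not weakly sequentially continuous. All the spaces $\Pn$ are reflexive. Moreover, every operator from $X$ into $X^*$ attains its norm, the space of these operators is reflexive, and the compact ones form a hyperplane in it. Hence the approximation property cannot be omitted from the analogues of James' theorem for operators and for polynomials, which answers a question left open by Holub's theorem of 1973. The construction uses isotropic subspaces of one bilinear form, placed at lacunary scales, and a Liouville theorem on a product of two nonamenable groups.
\end{abstract}
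\maketitle

\section{Introduction}

Two classical theorems describe the norm attaining functionals on a Banach space. They are always dense, by the theorem of Bishop and Phelps \cite{BP}, and they fill the dual exactly when the space is reflexive, by the theorem of James \cite{Ja}. The first theorem has counterparts for operators and polynomials once these are extended to the bidual. They are due to Lindenstrauss \cite{Li} for operators and to Aron, Garc\'ia and Maestre \cite{AGM} in degree two. In higher degree the result was first obtained for spaces whose dual is separable and has the approximation property \cite{CLM}, and Falc\'o \cite{F} has recently shown that no hypothesis is needed.

The counterparts of James' theorem have also been proved under approximation hypotheses. On a reflexive space, compact operators and weakly sequentially continuous polynomials attain their norms. Conversely, Holub \cite{Ho} proved for reflexive spaces $X$ and $Y$ with the approximation property that three conditions are equivalent: every operator from $X$ to $Y$ attains its norm, the space $\mathcal L(X,Y)$ of these operators is reflexive, and all of them are compact. See also Kalton \cite{Ka} and Godefroy and Saphar \cite{GS}. The polynomial theory, in which weak sequential continuity replaces compactness, goes back to Ryan \cite{Ry} and Alencar \cite{Al}. Alencar, Aron and Dineen \cite{AAD} showed that on Tsirelson's space all the spaces of homogeneous polynomials are reflexive. Mujica \cite{Mu} weakened the hypothesis to the compact approximation property, for operators and for polynomials. Dantas, Jung and Mart\'inez-Cervantes \cite{DJMC} obtained the operator theorem under an approximation property of the pair $(X,Y)$, and further results in this direction appear in \cite{DJM,GLM}. To our knowledge it has remained open whether these equivalences hold with no approximation hypothesis.

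We show that they do not. There is a separable reflexive space $X$ on which all homogeneous polynomials, of all degrees, attain their norms, while a quadratic polynomial fails to be weakly sequentially continuous (Theorem~\ref{thm:main}). In Section~\ref{sec:vector} we deduce that the pair $(X,X^*)$ settles the question for operators and for vector-valued polynomials, and that there is only one noncompact operator from $X$ to $X^*$ up to scalar multiples and compact perturbations (Theorem~\ref{thm:vector}).

We write $\K$ for $\R$ or $\C$, and $B_X$ for the closed unit ball of $X$. Operators, polynomials and multilinear forms are always continuous. The spaces $\Pn$ of $n$-homogeneous polynomials and $\Ln$ of $n$-linear forms carry the supremum norms over $B_X$ and $B_X^n$. Recall that $\Pn$ is isomorphic to the subspace of symmetric forms in $\Ln$, and that $\Ln$ is the dual of the projective tensor power $\widehat\otimes_\pi^nX$; see \cite{Di}. For $S\in\Ln$ and vectors $x_j^i\in X$ we shall use the standard estimate
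\begin{equation}\label{eq:diag}
 \sum_{i=1}^N|S(x_1^i,\ldots,x_n^i)|\le\norm S\prod_{j=1}^n\ \sup_{|\lambda_i|\le1}\Bigl\lVert\sum_{i=1}^N\lambda_ix_j^i\Bigr\rVert .
\end{equation}
It follows by averaging, with independent random signs as coefficients in the first $n-1$ variables and their products, multiplied by suitable unimodular scalars, in the last one. We denote by $E$ Tsirelson's original space \cite{Ts,CS}. It is a reflexive sequence space whose unit vectors form a normalized $1$-unconditional basis, and
\begin{equation}\label{eq:tsirelson}
 \norm{y_1+\cdots+y_N}_E\le2\max_i\norm{y_i}_E
\end{equation}
whenever $y_1,\ldots,y_N$ are supported in successive finite intervals of $[N,\infty)$. By reflexivity the basis is boundedly complete.

Failure of the approximation property does not by itself produce an example. The usual constructions, following Enflo \cite{En}, control the averages of the diagonal of an operator over certain large sets. They leave the diagonal free along sufficiently thin subsequences, and such freedom tends to produce copies of $\ell_\infty$ in the space of operators. Here every form has to be controlled along every weakly null sequence. In addition, reflexivity of $\Pn$ only gives norm attainment at a tensor, whereas we need a point of $X$.

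For the first difficulty we fix a symmetric bilinear form $T$ and enlarge the unit ball, at each of a lacunary sequence of scales, along a subspace on which $T$ vanishes. The form $T$ stays bounded, and every other bounded form has to be almost invariant under a group of permutations of the coordinates. This forces it to agree at infinity with a multiple of $T$. For the second difficulty we introduce a weight which increases very slowly at infinity, so that a norming sequence which escapes to infinity can be improved.

Several ingredients are adapted from earlier work. The telescoping of averaged traces is Enflo's. Near orthogonality of vectors at lacunary scales is used as in Maurey and Rosenthal \cite{MR}, and reflexivity is obtained in the manner of \cite{DFJP}. Lemma~\ref{lem:liouville} is a form of the known argument for the vanishing of the first $\ell_p$-cohomology of a direct product; see \cite{Gr}. The final comparison with the problem at infinity is modelled on the concentration-compactness method \cite{Lio}.

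\section{The scalar-valued case}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
There is a separable reflexive Banach space $X$ over $\K$ with the following properties.
\begin{enumerate}
\item[(a)] For every $n\ge1$, every element of $\Pn$ and every element of $\Ln$ attains its norm. If $\K=\C$, every polynomial on $X$, homogeneous or not, attains its norm on $B_X$.
\item[(b)] For every $n\ge1$, the spaces $\Pn$ and $\Ln$ are reflexive.
\item[(c)] Some $2$-homogeneous polynomial on $X$ is not weakly sequentially continuous.
\end{enumerate}
\end{theorem}

We begin with a lemma about functions on a group. We then define $X$ and the form $T$, and prove in Lemmas~\ref{lem:T}--\ref{lem:decomp} that $T$ is bounded and $X$ is reflexive. Lemma~\ref{lem:trace} constructs a trace on bilinear forms. Lemmas~\ref{lem:traceless} and~\ref{lem:limit} use it to compute the limit of any multilinear form along weakly convergent sequences. Up to that point the arguments are isomorphic. The final, equivalent, norm is chosen just before Lemma~\ref{lem:attain}, which gives norm attainment.

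Let $H=\Z_2*\Z_2*\Z_2$ and $G=H\times H$. Let $\Sigma$ be the set of the six canonical generators of $G$, each of order two, and let $r_1,r_2,r_3$ be those of the first factor. The group $H$ has a free subgroup of index two. Hence $G$ is residually finite: every $h\ne1$ lies outside some subgroup of finite index, and in particular these indices are unbounded. Being finitely generated, $G$ has countably many subgroups of finite index.

Put $s=r_1r_2$ and $t=r_1r_3$. The $2^j$ products of $j$ factors from $\{s,t\}$ are distinct, and we denote their set by $W_j$. For a bounded function $\phi:G\to\K$ let
\[
 \av\phi_N=\sup_{A\subseteq G,\ |A|=N}\frac1N\sum_{a\in A}|\phi(a)| .
\]
These norms are translation invariant and nonincreasing in $N$, and they tend to zero if and only if $\phi\in c_0(G)$.

\begin{lemma}\label{lem:liouville}
Let $\delta:\N\to[0,\infty)$ be nonincreasing with $\sum_j\delta(2^j)<\infty$, and put
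\[
 \delta'(N)=2\sum_{i\ge0}\min\{\delta(2^i),\delta(N)\},
\]
so that $\delta'(N)\to0$. Let $\phi:G\to\K$ be bounded and satisfy $\av{\phi-\phi(r\,\cdot)}_N\le\delta(N)$ for all $r\in\Sigma$ and $N\in\N$. Then there is $c\in\K$ such that, for all $N$ and $j$,
\[
 \av{\phi-c}_N\le\delta'(N),
 \qquad
 \Bigl|2^{-j}\sum_{w\in W_j}\phi(w)-c\Bigr|\le2\sum_{i\ge j}\delta(2^i).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A\phi(a)=\frac12(\phi(sa)+\phi(ta))$, so that $\mathcal A^j\phi(a)$ is the mean of $\phi$ over $W_ja$. The function $\psi=\phi-\mathcal A\phi$ satisfies $\av\psi_N\le2\delta(N)$. Hence $\norm{\mathcal A^i\psi}_\infty\le2\delta(2^i)$ and $\av{\mathcal A^i\psi}_N\le2\delta(N)$. It follows that $\mathcal A^j\phi$ converges uniformly to $\chi=\phi-\sum_{i\ge0}\mathcal A^i\psi$, that $\mathcal A\chi=\chi$, and that
\[
 \av{\phi-\chi}_N\le\delta'(N),\qquad\norm{\mathcal A^j\phi-\chi}_\infty\le2\sum_{i\ge j}\delta(2^i).
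\]
It remains to see that $\chi$ is constant. For every $r\in\Sigma$ the function $\chi_r=\chi-\chi(r\,\cdot)$ belongs to $c_0(G)$, since $\phi-\chi$ and $\phi-\phi(r\,\cdot)$ do. If $r$ lies in the second factor, it commutes with $s$ and $t$, so $\chi_r=\mathcal A^j\chi_r\to0$. Thus $\chi$ is invariant under the second factor. If $r$ lies in the first factor, $\chi_r$ is then an element of $c_0(G)$ invariant under an infinite subgroup, so it vanishes too.
\end{proof}

Let $I$ be the disjoint union of two copies of $G$, and denote the corresponding unit vectors of $c_{00}(I)$ by $e_a$ and $f_a$, $a\in G$. Define a symmetric bilinear form by
\[
 T(e_a,e_b)=T(f_a,f_b)=0,\qquad T(e_a,f_b)=\begin{cases}1,&a=b,\\0,&a\ne b.\end{cases}
\]
It extends to $\ell_1(I)\times c_0(I)$, with $|T(x,y)|\le\norm x_1\norm y_\infty$. A subspace $M$ is \emph{isotropic} if $T$ vanishes on $M\times M$. The right translations $R_ge_a=e_{ag}$, $R_gf_a=f_{ag}$ preserve $T$. We call a subspace of $c_{00}(I)$ \emph{admissible} if it is isotropic and has the form
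\[
 \spn\{R_\lambda y:y\in Y,\ \lambda\in\Lambda\},
\]
where $Y\subseteq c_{00}(I)$ is a finite set of vectors with integer coordinates and $\Lambda$ is a subgroup of finite index. Examples are $M_e=\spn\{e_a:a\in G\}$ and $M_f=\spn\{f_a:a\in G\}$. There are countably many admissible subspaces. Since $\N$ is a disjoint union of infinitely many arithmetic progressions, we can list them as $(M_k)_{k\ge1}$ so that each one occurs along an infinite arithmetic progression.

Let $V_k$ be the weak-star closure of $M_k$ in $\ell_1(I)=c_0(I)^*$. It is isotropic, because $T$ is separately weak-star continuous on $\ell_1(I)\times\ell_1(I)$. Put $N_k=2^{(k+1)!}$ for $k\ge0$, so that $N_k=N_{k-1}^{k+1}$ and $N_{k-1}\ge2^k$ for $k\ge1$. For $x\in\ell_1(I)$ and $k\ge1$ let
\[
 p_k(x)=\frac{N_{k-1}}{N_k}\norm x_1,\qquad q_k(x)=N_{k-1}\norm x_\infty,\qquad\norm x_{(k)}=\max\{p_k(x),q_k(x)\}.
\]
Let $Z$ be the Banach space of sequences $\xi=(\xi_k)_{k\ge1}$ with $\xi_k\in V_k$ and $(\norm{\xi_k}_{(k)})_k\in E$, normed by
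\begin{equation}\label{eq:Z}
 \norm\xi=\bigl\lVert(\norm{\xi_k}_{(k)})_k\bigr\rVert_E+\pi(\xi),\qquad\text{where}\quad\pi(\xi)=\sum_k2^{-k}p_k(\xi_k).
\end{equation}
The second summand is at most the first. The formula $J\xi=\sum_k\xi_k$ defines an operator $J:Z\to c_0(I)$, and we let
\[
 X=J(Z),\qquad\norm x=\inf\{\norm\xi:J\xi=x\}.
\]
This is a separable Banach space, and $\norm x\le2\norm x_{(k)}$ for $x\in V_k$. Using $M_e$ and $M_f$, we see that $\ell_1(I)$ is continuously contained in $X$. In particular the unit vectors are bounded in $X$.

\begin{lemma}\label{lem:T}
The formula $T(J\xi,J\eta)=\sum_{k,l}T(\xi_k,\eta_l)$ extends $T$ to a bounded symmetric form on $X$, and
\begin{equation}\label{eq:Tbound}
 |T(J\xi,J\eta)|\le2\bigl(\pi(\xi)\norm\eta+\norm\xi\,\pi(\eta)\bigr).
\end{equation}
If the components of $\xi$ and $\eta$ of index greater than $K$ are replaced by zero, then $T(J\xi,J\eta)$ changes by at most $8\cdot2^{-K}\norm\xi\norm\eta$.
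\end{lemma}

\begin{proof}
The terms with $k=l$ vanish by isotropy. For $k<l$,
\[
 |T(\xi_k,\eta_l)|\le\norm{\xi_k}_1\norm{\eta_l}_\infty\le\frac{N_k}{N_{k-1}N_{l-1}}\,p_k(\xi_k)\norm\eta .
\]
The sum of the fractions over $l>k$ is at most $2/N_{k-1}\le2\cdot2^{-k}$. Together with the symmetric estimate for $k>l$, this gives absolute convergence and \eqref{eq:Tbound}. The sum of the fractions over $k<l$ is at most $2/N_{l-2}$, and $\sum_{l>K}2/N_{l-2}\le4\cdot2^{-K}$, which gives the last assertion. Finally, summing first in $k$ turns the double series into $\sum_lT(\eta_l,J\xi)$. So it depends on $\xi$ only through $J\xi$, and likewise for $\eta$, and it agrees with the original form on $\ell_1(I)$.
\end{proof}

A finite or infinite family $(m^i)$ in $c_{00}(I)$ is \emph{$C$-sparse} if $\norm{m^i}_1\le C$ for all $i$ and $\sum_i|m^i(\iota)|\le C$ for all $\iota\in I$. It is \emph{sparse} if this holds for some $C$. A \emph{coordinate family} is one of the form $(e_{a_i})$ or $(f_{a_i})$ with distinct $a_i$. A \emph{tail sequence} is a sequence $(J\xi^i)$ where $(\xi^i)$ is bounded in $Z$ and, for some integers $0\le K_0<K_1<\cdots$, we have $\xi_k^i=0$ unless $K_{i-1}<k\le K_i$. For an admissible $M$ let
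\[
 \eps_M(N)=\inf\Bigl\{\frac{N_{k-1}^2}{\min\{N,N_k\}}:M_k=M\Bigr\}.
\]

\begin{lemma}\label{lem:sparse}
Let $M$ be an admissible subspace.
\begin{enumerate}
\item[(i)] The function $\eps_M$ is nonincreasing and $\sum_j\eps_M(2^j)<\infty$.
\item[(ii)] If $(m_1^i)_{i\le N}$ and $(m_2^i)_{i\le N}$ are $C$-sparse families in $M$, $x^*\in X^*$ and $S\in\mathcal L({}^2X)$, then
\[
 \frac1N\sum_i|x^*(m_1^i)|\le2C\eps_M(N)\norm{x^*},\qquad
 \frac1N\sum_i|S(m_1^i,m_2^i)|\le4C^2\eps_M(N)\norm S .
\]
\item[(iii)] If each of $(w_1^i)_i,\ldots,(w_n^i)_i$ is either a sparse sequence in $M$ or a tail sequence, then $S(w_1^i,\ldots,w_n^i)\to0$ for every $S\in\Ln$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M_k=M$ along a progression of difference $d$. For $k$ in this progression, at most $(k+d+1)!$ integers $j$ satisfy $N_k\le2^j<N_{k+d}$, and for each of them $\eps_M(2^j)\le2^{-(k-1)k!}$. This proves (i).

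If $M_k=M$ and $(m^i)$ is a $C$-sparse family in $M$ with at most $N_k$ terms, then
\begin{equation}\label{eq:cheap}
 \Bigl\lVert\sum_i\lambda_im^i\Bigr\rVert\le2\Bigl\lVert\sum_i\lambda_im^i\Bigr\rVert_{(k)}\le2CN_{k-1}\qquad(|\lambda_i|\le1).
\end{equation}
Assertion (ii) follows from \eqref{eq:diag} and \eqref{eq:cheap}, after averaging over all subfamilies of size $N_k$ when $N>N_k$.

If (iii) fails, we may pass to a subsequence and assume that $|S(w_1^i,\ldots,w_n^i)|\ge\kappa>0$ for all $i$. Let $M_k=M$ and sum over $N_k<i\le2N_k$. By \eqref{eq:diag}, \eqref{eq:cheap} and, for the tail sequences, \eqref{eq:tsirelson}, we obtain $\kappa N_k\le C'N_{k-1}^n$ with $C'$ independent of $k$. This is false for large $k$.
\end{proof}

We say that $\xi^i\to\xi$ \emph{coordinatewise} in $Z$ if $(\xi^i)$ is bounded and $\xi_k^i(\iota)\to\xi_k(\iota)$ for all $k$ and $\iota$. Each $V_k$ is weak-star closed and the basis of $E$ is boundedly complete. Hence every bounded sequence in $Z$ has a subsequence converging coordinatewise to some $\xi\in Z$, and $\norm\xi\le\liminf\norm{\xi^i}$ along it.

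\begin{lemma}\label{lem:decomp}
The space $X$ is reflexive, and $J\xi^i\to J\xi$ weakly whenever $\xi^i\to\xi$ coordinatewise. For every $\eps>0$, every weakly null sequence in $X$ has a subsequence which is termwise within $\eps$ of a finite linear combination of coordinate sequences and a tail sequence.
\end{lemma}

\begin{proof}
We first prove the last assertion for a sequence $(J\omega^i)$, where $\omega^i\to0$ coordinatewise. We may assume that $a_k=\lim_i\norm{\omega_k^i}_{(k)}$ exists for every $k$. Then $(a_k)\in E$, and we fix $K$ with $\norm{(a_k)_{k>K}}_E<\eps/8$. Put $K_0=K$. Passing to a subsequence, we choose $\omega^i$ and $K_i>K_{i-1}$ alternately so that
\[
 \bigl\lVert(\norm{\omega_k^i}_{(k)})_{K<k\le K_{i-1}}\bigr\rVert_E<\eps/8,\qquad
 \bigl\lVert(\norm{\omega_k^i}_{(k)})_{k>K_i}\bigr\rVert_E<\eps/8 .
\]
Up to an error of norm $\eps/2$, the sequence $(J\omega^i)$ is now the sum of a tail sequence and of the sequence $y^i=\sum_{k\le K}\omega_k^i$. The latter tends to zero pointwise, and $\norm{y^i}_1\le C$ for some $C$.

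Let $z^i$ be the part of $y^i$ formed by the coordinates of modulus at most $\beta$. If $M_k=M_e$ and $M_l=M_f$, then
\[
 \norm{z^i}\le2\max\Bigl\{\frac{CN_{k-1}}{N_k},\beta N_{k-1}\Bigr\}+2\max\Bigl\{\frac{CN_{l-1}}{N_l},\beta N_{l-1}\Bigr\}.
\]
This is less than $\eps/4$ if we first take $k,l$ large and then $\beta>0$ small. The vector $y^i-z^i$ has at most $C/\beta$ nonzero coordinates, and their positions leave every finite set as $i\to\infty$. Along a further subsequence their number and their types ($e$ or $f$) are constant and their values converge. So $(y^i-z^i)$ has a subsequence within $\eps/4$ of a finite linear combination of coordinate sequences, as required.

Coordinate sequences and tail sequences are weakly null by Lemma~\ref{lem:sparse}(iii). Since the preceding argument applies to every subsequence and every $\eps$, it follows that $J\omega^i\to0$ weakly. Thus $J$ maps coordinatewise convergent sequences to weakly convergent ones. Every bounded sequence in $X$ therefore has a weakly convergent subsequence, and $X$ is reflexive. Finally, a weakly null sequence has a subsequence $(J\xi^i)$ with $\xi^i\to\xi$ coordinatewise. Then $J\xi=0$, and the first part applies to $\omega^i=\xi^i-\xi$.
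\end{proof}

The group now enters through Lemma~\ref{lem:liouville}.

\begin{lemma}\label{lem:trace}
There are $u\in X\widehat\otimes_\pi X$ and numbers $\gamma(N)\to0$ such that the functional $\tau(S)=\langle S,u\rangle$ on $\mathcal L({}^2X)$ has the following properties.
\begin{enumerate}
\item[(i)] $\tau(T)=1$, and $\tau$ vanishes on every product of two linear functionals.
\item[(ii)] If $(v_1^i)_{i\le N}$ and $(v_2^i)_{i\le N}$ are coordinate families, $x^*\in X^*$ and $\tau(S)=0$, then
\[
 \frac1N\sum_i|x^*(v_1^i)|\le\gamma(N)\norm{x^*},\qquad\frac1N\sum_i|S(v_1^i,v_2^i)|\le\gamma(N)\norm S .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\in\Sigma$ the two subspaces
\[
 M_r^\pm=\spn\{e_a\pm e_{ra},\ f_a\mp f_{ra}:a\in G\}
\]
are admissible; they are isotropic because $r^2=1$. Let $\delta$ be $16$ times the maximum of the twelve functions $\eps_{M_r^\pm}$. It satisfies the hypothesis of Lemma~\ref{lem:liouville}. Let $\norm S\le1$. We have
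\[
 2\bigl(S(e_a,f_b)-S(e_{ra},f_{rb})\bigr)=S(e_a+e_{ra},f_b-f_{rb})+S(e_a-e_{ra},f_b+f_{rb}).
\]
Let $a_1,\ldots,a_N$ be distinct, and let $b_1,\ldots,b_N$ be distinct. Lemma~\ref{lem:sparse}(ii), with $C=2$, gives
\begin{equation}\label{eq:invariance}
 \frac1N\sum_i|S(e_{a_i},f_{b_i})-S(e_{ga_i},f_{gb_i})|\le|g|\,\delta(N)
\end{equation}
for $g\in\Sigma$, where $|g|$ denotes word length. By the triangle inequality \eqref{eq:invariance} holds for all $g\in G$.

For $h\in G$ put $\phi_h(a)=S(e_a,f_{ah})$. By \eqref{eq:invariance} and Lemma~\ref{lem:liouville} there are scalars $c_h$ with
\begin{equation}\label{eq:diagonals}
 \av{\phi_h-c_h}_N\le\delta'(N)\qquad(h\in G,\ N\in\N).
\end{equation}
If $h\ne1$, take a subgroup $\Lambda$ of finite index with $h\notin\Lambda$. The subspace $\spn\{e_a,f_b:a\in\Lambda,\ b\notin\Lambda\}$ is admissible and contains $e_a$ and $f_{ah}$ for all $a\in\Lambda$. By Lemma~\ref{lem:sparse}(iii), $\phi_h$ tends to zero along $\Lambda$. Hence $c_h=0$ for $h\ne1$.

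For $h=1$, consider the tensors $u_j=2^{-j}\sum_{w\in W_j}e_w\otimes f_w$. By Lemma~\ref{lem:liouville}, $\langle S,u_j\rangle$ converges to $c_1$ uniformly over $\norm S\le1$. So $(u_j)$ converges in $X\widehat\otimes_\pi X$ to some $u$, and
\begin{equation}\label{eq:tau}
 \tau(S)=\langle S,u\rangle=c_1=\lim_{a\to\infty}S(e_a,f_a).
\end{equation}
This gives (i), since coordinate sequences are weakly null.

We next show that $\tau(S)=\tau(S^t)$, where $S^t(x,y)=S(y,x)$. Fix $r\in\Sigma$ and a subgroup $\Lambda$ of finite index with $r\notin\Lambda$. The subspace $\spn\{e_a+f_{ra},\,e_{ra}-f_a:a\in\Lambda\}$ is admissible, and
\[
 S(e_a+f_{ra},e_{ra}-f_a)=S(e_a,e_{ra})-S(e_a,f_a)+S(f_{ra},e_{ra})-S(f_{ra},f_a).
\]
Let $a\to\infty$ in $\Lambda$. The left-hand side and the first and last terms on the right tend to zero, by Lemma~\ref{lem:sparse}(iii). Thus \eqref{eq:tau} gives $\tau(S)=\tau(S^t)$.

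In (ii), the estimate for $x^*$ and the estimate for two families of the same type follow from Lemma~\ref{lem:sparse}(ii). By passing to $S^t$ if necessary, it remains to treat $v_1^i=e_{a_i}$ and $v_2^i=f_{b_i}$, with $\norm S\le1$. Now $c_h=0$ for all $h$. Let $A\subseteq G$ be finite and nonempty. Since $S(e_{ga_i},f_{gb_i})=\phi_{h_i}(ga_i)$ with $h_i=a_i^{-1}b_i$, its mean modulus over $g\in A$ is at most $\delta'(|A|)$, by \eqref{eq:diagonals}. Averaging \eqref{eq:invariance} over $g\in A$, we obtain
\[
 \frac1N\sum_i|S(e_{a_i},f_{b_i})|\le\delta'(|A|)+\delta(N)\max_{g\in A}|g| .
\]
The infimum of the right-hand side over $A$ tends to zero as $N\to\infty$.
\end{proof}

For $S\in\Ln$ and $j<l$, let $\Delta_{jl}S$ be the $(n-2)$-linear form obtained by applying $\tau$ in the variables $j$ and $l$. Forms in no variables are scalars. We call $S$ \emph{traceless} if all the forms $\Delta_{jl}S$ vanish, a condition which is empty for $n\le1$.

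\begin{lemma}\label{lem:traceless}
Every traceless form is weakly sequentially continuous on $X^n$.
\end{lemma}

\begin{proof}
Fixing some of the variables of a traceless form leaves it traceless. By multilinearity it is therefore enough to show that $S(w_1^i,\ldots,w_n^i)\to0$ when $S$ is traceless, $n\ge1$, and all $n$ sequences are weakly null. Suppose that this fails. By Lemma~\ref{lem:decomp} and multilinearity, it fails for sequences each of which is a coordinate sequence or a tail sequence, and we may assume that
\[
 |S(w_1^i,\ldots,w_n^i)|\ge\kappa>0\qquad(i\in\N).
\]
To simplify the notation, let the coordinate sequences be those with $j\le d$. Lemma~\ref{lem:sparse}(iii) shows that $d\ge2$. We shall correct these $d$ sequences so that they lie in one admissible subspace.

Fix $N$. Take a subgroup $\Lambda$ of finite index at least $d+Nd^2$ and a set $D$ of representatives of the cosets $g\Lambda$. The sets $D\lambda$, $\lambda\in\Lambda$, form a partition of $G$. After passing to a subsequence, we have $w_j^i=R_{\lambda_j^i}v_j$ for $j\le d$. Here $v_j\in\{e_{g_j},f_{g_j}\}$ with $g_j\in D$, and for each $j$ the elements $\lambda_j^i\in\Lambda$ are distinct. Choose pairwise disjoint sets $D_{jl}\subseteq D\setminus\{g_1,\ldots,g_d\}$, $1\le j<l\le d$, with $N$ elements each. For $b=(b_{jl})\in\prod D_{jl}$ put
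\[
 y_j(b)=v_j+\sum_{j<l\le d}e_{b_{jl}}-\sum_{l<j}T(v_l,v_j)f_{b_{lj}}\qquad(j\le d).
\]
Then $T(y_j(b),y_l(b))=0$ for all $j,l\le d$. These vectors have integer coordinates and are supported over $D$, so their $\Lambda$-translates span an admissible subspace. By Lemma~\ref{lem:sparse}(iii), for every $b$,
\begin{equation}\label{eq:corrected}
 S\bigl(R_{\lambda_1^i}y_1(b),\ldots,R_{\lambda_d^i}y_d(b),w_{d+1}^i,\ldots,w_n^i\bigr)\longrightarrow0 .
\end{equation}

Expand \eqref{eq:corrected}. One term is $S(w_1^i,\ldots,w_n^i)$. Each of the other $d^d-1$ terms involves some $b_{jl}$, in one or both of the variables $j$ and $l$. Fix $i$ and the remaining entries of $b$. As $b_{jl}$ runs through $D_{jl}$, the unit vectors depending on it run through coordinate families of length $N$. Since $\Delta_{jl}S=0$, Lemma~\ref{lem:trace}(ii) shows that the mean modulus of the term is at most $C\gamma(N)$. The constant $C$ depends only on $n$, on $\norm S$, and on bounds for the unit vectors and the tail sequences. Averaging over all $b$ and letting $i\to\infty$, we get $\kappa\le d^dC\gamma(N)$. This is false for large $N$.
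\end{proof}

A \emph{matching} is a set $\sigma$, possibly empty, of pairwise disjoint pairs $j<l$ in $\{1,\ldots,n\}$. Since $u$ is the sum of an absolutely convergent series of elementary tensors, contractions over disjoint pairs commute. We write $\Delta_\sigma S$ for the contraction of $S$ over all the pairs of $\sigma$. It is a form in the variables not covered by $\sigma$, and for $x=(x_1,\ldots,x_n)$ we write $\Delta_\sigma S(x)$ for its value at the corresponding $x_j$. The functional $S\mapsto\Delta_\sigma S(x)$ is given by an element of $\widehat\otimes_\pi^nX$.

\begin{lemma}\label{lem:limit}
Suppose that $x_j^i\to x_j$ weakly for $j\le n$, and that $T(x_j^i-x_j,x_l^i-x_l)\to\theta_{jl}$ for $j<l$. Then, for every $S\in\Ln$,
\begin{equation}\label{eq:limit}
 \lim_iS(x_1^i,\ldots,x_n^i)=\sum_\sigma\Bigl(\prod_{(j,l)\in\sigma}\theta_{jl}\Bigr)\Delta_\sigma S(x),
\end{equation}
where $\sigma$ runs through all matchings. In particular, $x_1^i\otimes\cdots\otimes x_n^i$ converges weakly to an element of $\widehat\otimes_\pi^nX$.
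\end{lemma}

\begin{proof}
Let $T_{jl}$ denote $T$ in the variables $j,l$, and put $\Pi_{jl}S=T_{jl}\cdot\Delta_{jl}S$. By Lemma~\ref{lem:trace}(i), each $\Pi_{jl}$ is a projection, and the product of two of them is zero when the pairs have exactly one common index. Those with disjoint pairs commute. So all of them commute, and $S_0=\prod_{j<l}(\mathrm{Id}-\Pi_{jl})S$ is traceless. The difference $S-S_0$ is a sum of forms $T_{jl}\cdot S'$, with $S'$ a form in the other $n-2$ variables. By induction on $n$, every $S$ is a finite sum of forms
\[
 T_\nu\cdot S_\nu,\qquad T_\nu=\prod_{(j,l)\in\nu}T_{jl},
\]
where $\nu$ is a matching and $S_\nu$ is a traceless form in the variables not covered by $\nu$.

It suffices to check \eqref{eq:limit} for $S=T_\nu\cdot S_\nu$. By Lemma~\ref{lem:traceless}, the limit equals
\begin{equation}\label{eq:product}
 S_\nu(x)\prod_{(j,l)\in\nu}\bigl(T(x_j,x_l)+\theta_{jl}\bigr).
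\end{equation}
If $(j,l)\notin\nu$, then $\Delta_{jl}S=0$. Indeed, either both variables belong to $S_\nu$, or $S$ is a product of two linear functionals in these variables. Hence $\Delta_\sigma S=T_{\nu\setminus\sigma}\cdot S_\nu$ if $\sigma\subseteq\nu$, and $\Delta_\sigma S=0$ otherwise. So the right-hand side of \eqref{eq:limit} is the expansion of \eqref{eq:product}.
\end{proof}

We now choose the final norm. Fix $K\ge1$ and put $\eps_K=4^{-K}$. By a \emph{$K$-array} we mean a $K$-tuple $\eta$ of sequences $(\eta_j^i)_i$, $j\le K$, in $4B_Z$ which tend to zero coordinatewise, whose components $\eta_{j,k}^i$ vanish for $k>K$, and for which the limits
\begin{equation}\label{eq:parameters}
 \lim_ip_k(\eta_{j,k}^i),\qquad\lim_iq_k(\eta_{j,k}^i),\qquad\lim_iT(J\eta_j^i,J\eta_l^i)\qquad(j,k,l\le K)
\end{equation}
exist. These limits are the \emph{parameters} of $\eta$. They range over a bounded subset of a finite-dimensional space. So there is a finite set $\mathcal F_K$ of $K$-arrays such that the parameters of any $K$-array are within $\eps_K$ of those of some member of $\mathcal F_K$.

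Let $\eta\in\mathcal F_K$. After passing to a subsequence, we may assume that all the numbers $p_k(\eta_{j,k}^i)$ and $q_k(\eta_{j,k}^i)$ are within $\eps_K$ of their limits, and that the finite sets
\[
 U_i=\{\iota\in I:N_{k-1}|\eta_{j,k}^i(\iota)|>\eps_K\text{ for some }j,k\le K\}
\]
are pairwise disjoint. Lemma~\ref{lem:limit} and Mazur's theorem, applied in a finite direct sum of tensor powers, give a finitely supported probability $\mu_\eta$ on $\N$ such that
\begin{equation}\label{eq:mazur}
 \Bigl|\int S(J\eta_{j_1}^i,\ldots,J\eta_{j_n}^i)\,d\mu_\eta(i)-\lim_iS(J\eta_{j_1}^i,\ldots,J\eta_{j_n}^i)\Bigr|\le\eps_K\norm S
\end{equation}
for all $n\le K$, all $j_1,\ldots,j_n\le K$ and all $S\in\Ln$. Such probabilities exist on every tail of $\N$. By averaging many of them with disjoint supports, we also arrange that
\begin{equation}\label{eq:atoms}
 \mu_\eta(\{i\})\le\frac{\eps_K^2}{K^2N_K}\qquad(i\in\N).
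\end{equation}

A bounded function on $I$ acts on elements of $Z$ by multiplying each component, and the formula for $\pi$ applies to the result. Choose finite sets $\emptyset=A_0\subseteq A_1\subseteq A_2\subseteq\cdots$ with union $I$ such that
\begin{equation}\label{eq:AK}
 \pi(1_{I\setminus A_K}\eta_j^i)\le\eps_K\qquad(\eta\in\mathcal F_K,\ j\le K,\ i\in\operatorname{supp}\mu_\eta).
\end{equation}
Define $\rho=1-\frac1{K+1}$ on $A_K\setminus A_{K-1}$. Then $\frac12\le\rho<1$, the function $\rho$ tends to $1$ at infinity, and $\rho\le1-\frac1{K+1}$ on $A_K$. Put
\[
 \norm\xi_\rho=\bigl\lVert(\norm{\xi_k}_{(k)})_k\bigr\rVert_E+\pi(\rho\xi),\qquad
 \norm x_\rho=\inf\{\norm\xi_\rho:J\xi=x\}.
\]
On both $Z$ and $X$ we have $\frac12\norm\cdot\le\norm\cdot_\rho\le\norm\cdot$. Let $B_\rho$ be the closed unit ball of $(X,\norm\cdot_\rho)$.

\begin{lemma}\label{lem:attain}
Let $F$ be a scalar polynomial on $X^m$ with $\sup_{B_\rho^m}|F|=1$. Suppose that, for some $\kappa>0$,
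\begin{equation}\label{eq:hopf}
 |F(x_1,\ldots,x_m)|\le1-\kappa(1-\norm{x_j}_\rho)\qquad(x_1,\ldots,x_m\in B_\rho,\ j\le m).
\end{equation}
Then $|F|$ takes the value $1$ on $B_\rho^m$.
\end{lemma}

\begin{proof}
Choose $\xi_j^i\in Z$ with $\norm{\xi_j^i}_\rho\le1$ and $|F(J\xi_1^i,\ldots,J\xi_m^i)|\to1$. Passing to a subsequence, we assume that $\xi_j^i\to\xi_j$ coordinatewise, and we put $x_j=J\xi_j$ and $\omega_j^i=\xi_j^i-\xi_j\in4B_Z$. We may also assume that the limits
\[
 \alpha_{jk}=\lim_ip_k(\omega_{j,k}^i),\qquad\beta_{jk}=\lim_iq_k(\omega_{j,k}^i),\qquad\theta_{jl}=\lim_iT(J\omega_j^i,J\omega_l^i)
\]
exist, as well as all the limits $\lim_iT(\omega_{j,k}^i,\omega_{l,k'}^i)$. Let $c_j=\sum_k2^{-k}\alpha_{jk}=\lim_i\pi(\omega_j^i)$. A fixed vector of $\ell_1(I)$ and a bounded pointwise null sequence are asymptotically disjointly supported. Therefore
\[
 a_{jk}:=\lim_i\norm{\xi_{j,k}^i}_{(k)}=\max\{p_k(\xi_{j,k})+\alpha_{jk},\ q_k(\xi_{j,k}),\ \beta_{jk}\}.
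\]
For the same reason, and because $\rho$ tends to $1$ at infinity, $\pi(\rho\xi_j^i)\to\pi(\rho\xi_j)+c_j$. It follows that
\begin{equation}\label{eq:budget}
 \norm{(a_{jk})_k}_E+\pi(\rho\xi_j)+c_j\le1 .
\end{equation}
In particular $x_j\in B_\rho$.

By Lemma~\ref{lem:limit} there is a polynomial $\Psi$ on the space of $m\times m$ matrices such that
\begin{equation}\label{eq:Psi}
 \lim_iF(x_1+w_1^i,\ldots,x_m+w_m^i)=\Psi(\theta')
\end{equation}
whenever the sequences $(w_j^i)_i$ are weakly null and $T(w_j^i,w_l^i)\to\theta'_{jl}$ for all $j,l$. Thus $|\Psi(\theta)|=1$ and $\Psi(0)=F(x_1,\ldots,x_m)$. If all the $c_j$ vanish, then $\theta=0$ by \eqref{eq:Tbound}, and we are done. We assume that $c=\max_jc_j>0$ and derive a contradiction.

Let $K$ be larger than $m$ and than the degree of $F$. Below, implied constants do not depend on $K$. Delete the components of index $k>K$ from the vectors $\omega_j^i$, and add $K-m$ zero sequences. This gives a $K$-array, and we choose $\eta\in\mathcal F_K$ with parameters within $\eps_K$ of its parameters. By Lemma~\ref{lem:T},
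\[
 \lim_iT(J\eta_j^i,J\eta_l^i)=\theta_{jl}+O(2^{-K})\qquad(j,l\le m).
\]
Write $F_i=F(x_1+J\eta_1^i,\ldots,x_m+J\eta_m^i)$. Expanding $F$ around $(x_1,\ldots,x_m)$ and using \eqref{eq:mazur} and \eqref{eq:Psi}, we obtain
\begin{equation}\label{eq:lower}
 \int|F_i|\,d\mu_\eta(i)\ge1-O(2^{-K}).
\end{equation}

We now estimate the norms of the new points. The set
\[
 U=\{\iota\in I:N_{k-1}|\xi_{j,k}(\iota)|>\eps_K\text{ for some }j\le m,\ k\le K\}
\]
has at most $K^2N_K/\eps_K$ elements, because $p_k(\xi_{j,k})\le1$. The sets $U_i$ associated with $\eta$ are disjoint. So, by \eqref{eq:atoms}, the indices $i$ with $U_i\cap U\ne\emptyset$ have total mass at most $\eps_K$, and they contribute $O(\eps_K)$ to the integral in \eqref{eq:lower}.

Let $i$ be any other index in the support of $\mu_\eta$. For $k\le K$,
\begin{align*}
 p_k(\xi_{j,k}+\eta_{j,k}^i)&\le p_k(\xi_{j,k})+\alpha_{jk}+2\eps_K,\\
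 q_k(\xi_{j,k}+\eta_{j,k}^i)&\le\max\{q_k(\xi_{j,k}),\beta_{jk}\}+3\eps_K .
\end{align*}
Hence $\norm{\xi_{j,k}+\eta_{j,k}^i}_{(k)}$ is at most $a_{jk}+3\eps_K$ for $k\le K$, and it is at most $a_{jk}$ for $k>K$. By \eqref{eq:AK},
\[
 \pi(\rho\eta_j^i)\le\Bigl(1-\frac1{K+1}\Bigr)(c_j+2\eps_K)+\eps_K .
\]
Comparing with \eqref{eq:budget}, we find that
\[
 \norm{x_j+J\eta_j^i}_\rho\le1-\frac{c_j}{K+1}+3(K+1)\eps_K\le1-\frac{c_j}{K+1}+3\cdot2^{-K}.
\]
Dividing these vectors by $1+3\cdot2^{-K}$ puts them in $B_\rho$ and changes the value of $F$ by $O(2^{-K})$. So \eqref{eq:hopf} gives $|F_i|\le1-\kappa c/(K+1)+O(2^{-K})$. Together with \eqref{eq:lower}, this yields $\kappa c/(K+1)=O(2^{-K})$, which is false for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give $X$ the norm $\norm\cdot_\rho$. It is separable, and it is reflexive by Lemma~\ref{lem:decomp}.

A polynomial on $X^m$ of norm one which is homogeneous of positive degree in each variable satisfies \eqref{eq:hopf} with $\kappa=1$. By Lemma~\ref{lem:attain} it attains its norm. This covers $\Pn$ and $\Ln$. Now let $\K=\C$ and let $P$ be a nonconstant polynomial of norm one. Then $b=|P(0)|<1$ by the maximum principle. The Schwarz--Pick lemma on complex lines gives, for $r=\norm x_\rho\le1$,
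\[
 |P(x)|\le\frac{r+b}{1+br}\le1-\frac{1-b}2(1-r).
\]
So Lemma~\ref{lem:attain} applies again, and (a) is proved.

By reflexivity of $X$ and Lemma~\ref{lem:limit}, every sequence of tensors $x_1\otimes\cdots\otimes x_n$ with $x_j\in B_\rho$ has a weakly convergent subsequence in $\widehat\otimes_\pi^nX$. The unit ball of that space is the closed convex hull of these tensors, so it is weakly compact by the theorems of Eberlein--\v Smulian and Krein. Hence $\Ln$ is reflexive, and so is $\Pn$. This is (b).

Finally, let $Q(x)=T(x,x)$. If the $a_i\in G$ are distinct, then $e_{a_i}+f_{a_i}\to0$ weakly, while $Q(e_{a_i}+f_{a_i})=2$. This is (c).
\end{proof}

\begin{remark}
Over $\R$, homogeneity cannot be dropped from (a) in any separable space satisfying (c). Such a space has a weakly null sequence $(w^i)$ in its unit ball and a $2$-homogeneous polynomial $Q$ with $Q(w^i)\to1$. Let $(x_j^*)$ be a sequence of norm one functionals which separates points. The polynomial
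\[
 R(x)=(Q(x)-1)^2+\sum_j2^{-j}x_j^*(x)^2
\]
is strictly positive and has infimum zero on the unit ball. So $\norm R-R$ does not attain its norm.
\end{remark}

\section{Operators and vector-valued polynomials}\label{sec:vector}

Let $X$ be the space just constructed, with the norm $\norm\cdot_\rho$. We write $\mathcal P({}^nX;Y)$ for the space of $Y$-valued $n$-homogeneous polynomials and $\mathcal K(X,Y)$ for the space of compact operators. Bilinear forms on $X$ correspond isometrically to operators from $X$ to $X^*$, and we denote by $\widehat S$ the operator given by $(\widehat Sx)(y)=S(x,y)$.

\begin{theorem}\label{thm:vector}
Every operator from $X$ to $X^*$ attains its norm, and $\mathcal L(X,X^*)$ is reflexive. The operator $\widehat T$ is not compact, and
\[
 \mathcal L(X,X^*)=\K\widehat T\oplus\mathcal K(X,X^*).
\]
More generally, for every $n\ge1$ the space $\mathcal P({}^nX;X^*)$ is reflexive, all of its elements attain their norms, and some of them are not weak-to-norm sequentially continuous.
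\end{theorem}

\begin{proof}
For $P\in\mathcal P({}^nX;X^*)$ of norm one, the polynomial $F(x,y)=P(x)(y)$ on $X^2$ satisfies \eqref{eq:hopf} with $\kappa=1$. By Lemma~\ref{lem:attain} there are $x,y\in B_X$ with $|P(x)(y)|=1$, so $P$ attains its norm at $x$. Polarization identifies $\mathcal P({}^nX;X^*)$ isomorphically with a closed subspace of $\mathcal L({}^{n+1}X)$, which is reflexive.

Choose $x_0\in X$ and $x^*\in X^*$ with $x^*(x_0)=1$, and let $P(x)=x^*(x)^{n-1}\widehat Tx$. If the $a_i\in G$ are distinct, then $x_0+e_{a_i}\to x_0$ weakly, whereas
\[
 \bigl(P(x_0+e_{a_i})-P(x_0)\bigr)(f_{a_i})\longrightarrow1 .
\]
So $P$ is not weak-to-norm sequentially continuous. For $n=1$ this says that $\widehat T$ is not compact.

Finally, let $S\in\mathcal L({}^2X)$. The form $S_0=S-\tau(S)T$ is traceless, hence weakly sequentially continuous by Lemma~\ref{lem:traceless}. If $\widehat{S_0}$ were not compact, reflexivity of $X$ would give a weakly null sequence $(x^i)$ and a weakly convergent sequence $(y^i)$ with $\inf_i|S_0(x^i,y^i)|>0$. This is impossible, and therefore $\widehat S\in\K\widehat T+\mathcal K(X,X^*)$.
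\end{proof}

The compact operators are thus a proper complemented subspace of a space of operators between two reflexive spaces. For nonreflexive spaces such an example is provided by the scalar-plus-compact space of Argyros and Haydon \cite{AH}. Our argument makes essential use of the freedom to take a range space different from the domain. It does not decide Ostrovskii's question \cite{MP} whether there is an infinite-dimensional Banach space $X$ such that every operator from $X$ into itself attains its norm.

\end{document}
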